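\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Kzar}{K^{\mathrm{zar}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{map}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

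\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[Finite spectra and the $K$-theory of matroids]
{Every Finite Spectrum Occurs in the $K$-theory of a Graphic Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite spectrum is, after suspension, a wedge
summand of the $K$-theory of a graphic matroid. We also identify the
smooth toric monoid schemes whose $K$-theory is a wedge of $0$-spheres,
as it is in the proper case.
\end{abstract}
\maketitle

Let $M$ be a loopless matroid, and $X$ the toric monoid scheme of its
Bergman fan. Haesemeyer and Weibel \cite{HW} define $K(M)$ to be the
spectrum $K(X)=\Kzar(X)\simeq K'(X)$. Their main theorem
\cite[Thm.\,5.2]{HW} says that for a smooth \emph{proper} toric monoid
scheme $X$, the group $K_0(X)$ is free and
$K_0(X)\otimes\pi_n^s\cong K_n(X)$ for all $n$. In other words, $K(X)$
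is a wedge of copies of the sphere spectrum $\bS$.

Bergman fans are smooth, but only those of Boolean matroids are
complete. This leaves open which spectra take the place of $\bS$ for
the other matroids. Up to suspension, we give a complete answer.

\begin{thm}\label{thm:main}
The following are equivalent for a spectrum $A$.
\begin{enumerate}
\item[(a)] $A$ is a finite spectrum.
\item[(b)] Some suspension of $A$ is a wedge summand of $K(M)$, for
some loopless matroid $M$.
\item[(c)] For every sufficiently large $n$, there is a simple chordal
graph $G$ such that $\Sigma^nA$ is a wedge summand of $K(M(G))$.
\end{enumerate}
\end{thm}

Here $M(G)$ is the cycle matroid of $G$; the matroids in (c) are
supersolvable, and representable over every field. Each graph we use is
a complete graph with some vertices of degree three attached.
In the proper case $K_*(X)$ is a free $\pi_*^s$-module; by contrast,
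\emph{every} finitely presented graded $\pi_*^s$-module embeds, up to a
shift, in the $K$-groups of a graph (Corollary \ref{cor:modules}).
Some suspension is unavoidable, since $K(M)$ is connective. We do not
determine the least possible $n$, or the complementary summand.

\medskip

The paper runs as follows. Section \ref{sec:sheaf} describes $K$-theory
as a sheaf of ring spectra on a fan. In Section \ref{sec:CM} we find the
exact hypothesis that should replace properness in
\cite[Thm.\,5.2]{HW} (see Theorem \ref{thm:depth}):

\begin{thm}\label{thm:depth-intro}
Let $X$ be the monoid scheme of a smooth fan $\Delta$ in a lattice $N$,
and let $d$ be the least depth of the Stanley--Reisner ring $k[\Delta]$,
as $k$ runs over all fields. Then $K(X)$ is a finite connective spectrum
of dimension exactly $\rank N-d$. In particular, it is a wedge of copies
of $\bS$ if and only if $\Delta$ is Cohen--Macaulay over every field and
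has dimension $\rank N$.
\end{thm}

The algebra behind Theorem \ref{thm:depth-intro} is not new. It rests on
a presentation of Vezzosi and Vistoli \cite[Prop.\,6.4]{VV}, and its last
assertion is the spectrum-level form of Baggio's criterion
\cite[Sec.\,2]{Baggio} for the degeneration of Merkurjev's spectral
sequence. We need it in order to handle subdivisions of fans.

Sections \ref{sec:four} and \ref{sec:removing} contain the main
construction. We show that by attaching new vertices to the triangles of
a graph one can, in effect, delete prescribed families of rays from its
Bergman fan (Theorem \ref{thm:removing}). In Section \ref{sec:graphic}
we arrange for the remaining flats to form any given finite lattice, and
deduce Theorem \ref{thm:main}. Appendix \ref{app:split} records two
consequences of the stable splitting of a torus.

For smooth fans with no matroid structure, the analogue of Theorem
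\ref{thm:main} is easy (Lemma \ref{lem:coordinate}); it is a form of
the splitting of moment-angle complexes due to Bahri, Bendersky, Cohen
and Gitler \cite{BBCG}, and comes from the homotopy type of the fan's
simplicial complex. For a Bergman fan, that complex is always a wedge of
spheres. The closest earlier work on Bergman fans is that of Binder, who
found the vanishing range for the rational cohomology of their toric
varieties \cite{Binder1}, and computed this cohomology for uniform
matroids \cite{Binder1,Binder2}.

\section{$K$-theory as a sheaf on a fan.}\label{sec:sheaf}

All fans in this paper are smooth, and all morphisms come from maps of
fans. Let $X$ be the monoid scheme of a fan $(N,\Delta)$, and set
$N^\vee=\Hom(N,\Z)$. The points of $X$ are the cones of $\Delta$, and
the nonempty open sets are the subfans. The faces of a cone $\sigma$
form its smallest neighborhood $U_\sigma$. This is the product of
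$\A^{\dim\sigma}$ and a torus, and its group of units is
$\sigma^\perp\subseteq N^\vee$.

We work in the $\infty$-category of spectra. A sheaf $\cF$ on $X$ amounts
to a contravariant functor $\sigma\mapsto\cF(U_\sigma)$ on $\Delta$; its
sections over $U$ are the finite limit $\lim_{\sigma\in U}\cF(U_\sigma)$.
Fibers, cofibers and smash products are computed on each $U_\sigma$.

\begin{defn}\label{def:K}
Let $L_\sigma=N^\vee/\sigma^\perp$ be the group of integral linear
functions on $\sigma$, and let $B_\sigma$ be the classifying space of
the groupoid given by the translation action of $N^\vee$ on $L_\sigma$.
It is a topological abelian group containing $L_\sigma$, and the natural
inclusion $B(\sigma^\perp)\to B_\sigma$ is an equivalence. We write
$\cK=\cK_X$ for the sheaf of $E_\infty$-ring spectra with
$\cK(U_\sigma)=\Sigma^\infty_+B_\sigma$, and set $K(U)=\cK(U)$.
A morphism $\pi:X'\to X$ induces a ring map
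$\pi^*:\cK_X\to\pi_*\cK_{X'}$.
\end{defn}

\begin{lem}
The spectrum $K(X)$ is equivalent to the spectrum $\Kzar(X)$ of \cite{HW}.
\end{lem}

\begin{proof}
$\Kzar$ is a sheaf by construction. By \cite[Lem.\,3.3]{HW},
$\Kzar(U_\sigma)$ is the $K$-theory of finitely generated projective sets
over the monoid of $U_\sigma$. This is the group completion of
$\coprod_n B(\sigma^\perp\wr\Sigma_n)$, by \cite[Thm.\,2.6]{ELY}. By the
Barratt--Priddy--Quillen--Segal theorem \cite{Segal}, the natural map
$\Sigma^\infty_+B(\sigma^\perp)\to\Kzar(U_\sigma)$ given by the free set
of rank one is an equivalence. Now take the limit over $\sigma$.
\end{proof}

All products below refer to the ring structure of Definition \ref{def:K}.

For $Z\subseteq X$ closed, let $K^Z(U)$ be the fiber of $K(U)\to K(U-Z)$.
These spectra form a $\cK$-module $\cK^Z$. The sheaf property has two
formal consequences. The first is \emph{excision}: if $W$ is an open set
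containing $Z$, then $\cK^Z$ is the direct image of its restriction to
$W$, so the ring $K_*(W)$ acts on it. The second is the cofiber sequence
\begin{equation}\label{eq:MV}
\cK^{Z_1\cap Z_2}\to\cK^{Z_1}\vee\cK^{Z_2}\to\cK^{Z_1\cup Z_2}.
\end{equation}

\begin{defn}\label{def:symbols}
An integral piecewise linear function $\psi$ on $\Delta$ is a compatible
family of points of the $L_\sigma\subseteq B_\sigma$, so it defines a
class $[\psi]\in K_0(X)$. We have $[\psi+\psi']=[\psi][\psi']$. Let $Z$
be the closed set of cones on which $\psi$ is not identically zero. The
sections defined by $\psi$ and by $0$ coincide on $X-Z$, so $1-[\psi]$
has a preferred lift $\theta(\psi)\in K_0^Z(X)$. For a ray $\rho$, we
write $\psi_\rho$ for the function which is $1$ on the primitive
generator of $\rho$ and $0$ on the other rays.

An element $m\in N^\vee$ gives compatible paths from $0$ to $m|_\sigma$
in the $B_\sigma$; hence $[m]=1$. If $m$ vanishes on a subfan $W$, these
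paths are loops over $W$. Using the map
$\pi_1B\to\pi_1\Sigma^\infty B\subseteq\pi_1\Sigma^\infty_+B$, for
$B$ the classifying space of the units of $W$, we obtain a class
$\{m\}\in K_1(W)$ which is additive in $m$.

If $m$ vanishes on a subfan $W$ containing $Z$, we define
$\langle m,\psi\rangle\in K_1(X)$ to be the image of
\[
\{m\}\,\theta(\psi)\in K_1^Z(W)\cong K_1^Z(X).
\]
\end{defn}

The class $\langle m,\psi\rangle$ is independent of $W$, additive in $m$,
and compatible with pullback. It is zero if $\psi=0$, and it equals
$\{m\}(1-[\psi])$ if $m$ vanishes on all of $\Delta$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] The product $K(X)\wedge K(X')\to K(X\times X')$ is an
equivalence.
\item[(b)] Let $D$ be the closure of a ray $\rho$. If $\rho$ is a face of
$\sigma$, then $K^D(U_\sigma)$ is the free $K(U_\sigma)$-module on
$\theta(\psi_\rho)$; otherwise it is zero.
\item[(c)] For every closed $Z\subseteq X$, the spectrum $K^Z(X)$ is
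finite and connective.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear for affines, and smash products commute with finite
limits. It reduces (b) to the case $U_\sigma=\A^1$. There $K^D(\A^1)$ is
the fiber of $\Sigma^\infty_+\R\to\Sigma^\infty_+(\R/\Z)$, which is
$\Sigma^{-1}\Sigma^\infty(\R/\Z)\simeq\bS$. Up to sign,
$\theta(\psi_\rho)$ is the loop traced by the interval $[0,1]$, which is
a generator.

The spectrum $K^{\{\sigma\}}(U_\sigma)$ is the total fiber of the cube
formed by the $K(U_\tau)$, $\tau\le\sigma$. By (a) it is the smash product
of $\dim\sigma$ copies of $K^D(\A^1)\simeq\bS$ with the $K$-theory of a
torus, so it is finite and connective. If $\sigma$ is a maximal cone of
$Z$, excision gives a cofiber sequence
\[
K^{\{\sigma\}}(U_\sigma)\to K^Z(X)\to K^{Z-\{\sigma\}}(X-\{\sigma\}),
\]
and (c) follows by induction on the size of $Z$.
\end{proof}

We say that a $\cK$-module $\cF$ has \emph{free stalks} if each
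$\cF(U_\sigma)$ is a finite (possibly empty) wedge of unsuspended copies
of the module $K(U_\sigma)$.

\begin{lem}\label{lem:vanishing}
Let $\pi:X'\to X$ be a morphism, and $Y\subseteq X'$ a closed set. If
$\cF$ is a $\cK_X$-module with free stalks, then every map of
$\cK_X$-modules $\cF\to\Sigma\pi_*\cK^Y$ is null.
\end{lem}

\begin{proof}
Set $\cG=\pi_*\cK^Y$. We show, by induction on the number of cones of $X$,
that the spectrum of module maps $\Map(\cF,\cG)$ is connective. Let
$\sigma$ be a maximal cone, and $j$ the inclusion of $X-\{\sigma\}$. The
fiber $\cG'$ of $\cG\to j_*j^*\cG$ is supported at the closed point
$\sigma$, so
\[
\Map(\cF,\cG')\simeq\Map_{K(U_\sigma)}
\bigl(\cF(U_\sigma),\,K^{Y\cap\pi^{-1}(\sigma)}(\pi^{-1}U_\sigma)\bigr).
\]
This is connective by Lemma \ref{lem:basic}(c), and
$\Map(\cF,j_*j^*\cG)\simeq\Map(j^*\cF,j^*\cG)$ is connective by induction.
\end{proof}

\section{Cohen--Macaulay fans and subdivisions.}\label{sec:CM}

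The \emph{dimension} of a finite spectrum is the least $e$ such that it
can be built from cells of dimension $\le e$. Using a minimal cell
structure, one sees that $e$ is the largest degree in which its homology
with coefficients in some field is nonzero. We write $k[\Delta]$ for the
Stanley--Reisner ring of $\Delta$, with one variable $x_\rho$ for each
ray; its depth is taken at the ideal generated by the variables.

\begin{thm}\label{thm:depth}
Let $X$ be the monoid scheme of a smooth fan $(N,\Delta)$, and $k$ a
field. The largest $i$ with $H_i(K(X);k)\ne0$ is
\[
i=\rank N-\depth k[\Delta].
\]
\end{thm}

Since the Krull dimension of $k[\Delta]$ is $\dim\Delta\le\rank N$, this
and Lemma \ref{lem:basic}(c) imply Theorem \ref{thm:depth-intro}. The use
of the Auslander--Buchsbaum formula in the proof is taken from
\cite{Baggio}.

\begin{proof}
Let $P$ be the group ring $k[N^\vee]$. The chain complex of $B_\sigma$ is
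$k[L_\sigma]\otimes^L_Pk$, so that of $K(X)$ is
$(R\!\lim_\sigma k[L_\sigma])\otimes^L_Pk$. Now $k[L_\sigma]$ is the
Laurent polynomial ring on variables $t_\rho$ indexed by the rays of
$\sigma$, and restriction to a face sends the other variables to $1$. Thus
\[
k[L_\sigma]=\bigoplus_{\tau\le\sigma}I_\tau,\qquad
I_\tau=\bigotimes_{\rho\le\tau}(t_\rho-1)\,k[t_\rho^{\pm1}].
\]
This exhibits $\sigma\mapsto k[L_\sigma]$ as a sum of skyscraper sheaves
of vector spaces. Hence the higher limits vanish, and the limit
$R=\bigoplus_\tau I_\tau$ is the ring obtained from $k[\Delta]$ by
inverting the elements $t_\rho=1+x_\rho$. Therefore
\[
H_i(K(X);k)\cong\Tor_i^P(R,k).
\]

The ring $R$ is contained in $\prod k[L_\sigma]$, a finite product of
quotients of $P$. So $R$ is a finite $P$-module, and the only prime of
$R$ over the augmentation ideal $\mathfrak m$ of $P$ is the one generated
by the $x_\rho$. It follows that the $P_{\mathfrak m}$-module
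$R_{\mathfrak m}$ has the same depth as $k[\Delta]$. As $P_{\mathfrak m}$
is regular of dimension $\rank N$, the Auslander--Buchsbaum formula
\cite[Thm.\,1.3.3]{BH} finishes the proof.
\end{proof}

\begin{ex}\label{ex:nullity}
Triangulated spheres and balls are Cohen--Macaulay over every field, by
Reisner's criterion \cite[Ch.\,5]{BH}. The case of spheres recovers
\cite[Thm.\,5.2]{HW}.

The order complex of a geometric lattice is also Cohen--Macaulay
\cite{Bjorner}. So if $M$ is a loopless matroid of rank $r$ on a set $E$,
then $K(M)$ has dimension $|E|-r$. The groups $K_n(M)$ are finite for
$n>|E|-r$, and $K_{|E|-r}(M)$ is infinite. This is the same range that
appears in \cite{Binder1}.
\end{ex}

\begin{cor}\label{cor:subdivision}
If $h:X'\to X$ is a subdivision of smooth fans, then
$h^*:K(X)\to K(X')$ has a left inverse.
\end{cor}

\begin{proof}
Let $\cC$ be the cofiber of $\cK_X\to h_*\cK_{X'}$. Write
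$U_\sigma=\A^e\times T$ with $T$ a torus. Then
$h^{-1}U_\sigma=X'_\sigma\times T$, where the fan of $X'_\sigma$
subdivides the orthant in $\R^e$. By Theorem \ref{thm:depth} and the case
of balls in Example \ref{ex:nullity}, $K(X'_\sigma)$ is a finite wedge of
copies of $\bS$. Its unit map is split by the augmentation
$K(X'_\sigma)\to\Sigma^\infty_+B\Z^e\to\bS$, so the cofiber of the unit is
such a wedge too. By Lemma \ref{lem:basic}(a), $\cC$ has free stalks. By
Lemma \ref{lem:vanishing}, the boundary map $\cC\to\Sigma\cK_X$ is null.
\end{proof}

\section{The complete graph on four vertices.}\label{sec:four}

Let $G$ be a simple graph with edge set $E\neq\emptyset$. A set of edges
$F$ is a \emph{flat} if it contains every edge whose ends are joined by a
path in $F$. The Bergman fan lies in $\Z^E/(1,\dots,1)$. Its rays are
generated by the indicator vectors of the nonempty proper flats, and its
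cones correspond to chains of such flats. Thus a vector $w=(w_e)$ lies in
its support exactly when all the sets $\{e:w_e\ge t\}$ are flats; see
\cite{AK}. We write $X(G)$ for its monoid scheme, so that
$K(M(G))=K(X(G))$. If $G'$ is a subgraph with at least one edge,
forgetting coordinates gives a morphism $X(G)\to X(G')$, which intersects
each flat with the edges of $G'$.

In this section $H$ is the complete graph on vertices $a,b,c,u$. We name
a flat by its nontrivial connected components. There are thirteen rays:
six edges such as $ab$, four triangles such as $uab$, and three pairs such
as $ab|uc$. Set
\[
m=w_{ua}-w_{ub},\quad q=w_{ac}-w_{bc},\quad
\psi=\psi_{uc}+\psi_{ab|uc},\quad\phi=\psi_{abc}.
\]
The rays comparable with $uc$ or $ab|uc$ are $uc$, $uac$, $ubc$, $ab|uc$
and $ab$, and $m-q$ vanishes on each of them. The rays comparable with
$abc$ contain no edge at $u$, so $m$ vanishes on them. We may therefore
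make the following definition.

\begin{defn}\label{def:kappa}
We define $p\in K_0(X(H))$ and $\kappa\in K_1(X(H))$ by
\[
p=1-[\psi],\qquad\kappa=\langle m-q,\psi\rangle-\langle m,\phi\rangle.
\]
\end{defn}

Let $W\subset X(H)$ be the subfan on which $q$ vanishes. It has seven
rays, on which our functions take these values:
\[
\begin{array}{c|rrrrrrr}
 &ua&ub&uab&ab&abc&ab|uc&uc\\ \hline
m&1&-1&0&0&0&0&0\\
\psi&0&0&0&0&0&1&1\\
\phi&0&0&0&0&1&0&0\\
w_{uc}-w_{ac}&0&0&0&0&-1&1&1
\end{array}
\]
On $W$ the class $\kappa'=\langle m,\psi\rangle-\langle m,\phi\rangle$ is
defined, and by additivity
\begin{equation}\label{eq:error}
\kappa|_W=\kappa'-\{q\}\,p.
\end{equation}

The flats meeting the triangle $abc$ in the single edge $ab$ are $uab$,
$ab$ and $ab|uc$. Let $Z_1$ be the closure of the ray $uab$ in $X(H)$,
and $Z_2$ the union of the closures of the other two.

\begin{lem}\label{lem:components}
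For $k=1,2$ there is an open set $W_k$, with $Z_k\subseteq W_k\subseteq W$,
on which $\kappa'$ restricts to zero.
\end{lem}

\begin{proof}
Let $W_1$ be the full subfan on the rays $ua,ub,uab,ab$, and $W_2$ the full
subfan on $uab,ab,abc,ab|uc,uc$. Listing comparable flats shows that
$Z_k\subseteq W_k$. On $W_1$ we have $\psi=\phi=0$, so $\kappa'=0$. On
$W_2$ we have $m=0$, so $\kappa'=\{m\}([\phi]-[\psi])$. This is zero,
because $\psi-\phi$ agrees on $W_2$ with the linear function
$w_{uc}-w_{ac}$.
\end{proof}

Next, let $W_0\subset W$ be the full subfan on the flats which contain
all or none of the edges of $abc$. It consists of the origin and the four
rays $ua,ub,uc,abc$. Let $Q$ be the monoid scheme of the one-dimensional
fan in $\Z^3$ with rays $e_1,e_2,e_3$ and $e_0=-e_1-e_2-e_3$. Write
$y_1,y_2,y_3$ for the coordinates and $\psi_i$ for $\psi_{e_i}$, and set
\begin{equation}\label{eq:Q}
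p_Q=1-[\psi_3],\qquad
\kappa_Q=\langle y_1-y_2,\psi_3\rangle-\langle y_1-y_2,\psi_0\rangle.
\end{equation}
The linear map
\begin{equation}\label{eq:y}
y(w)=(w_{ua}-w_{ac},\ w_{ub}-w_{ac},\ w_{uc}-w_{ac})
\end{equation}
sends $ua,ub,uc,abc$ to $e_1,e_2,e_3,e_0$. So it defines a morphism
$y:W_0\to Q$, and
\begin{equation}\label{eq:generic}
p|_{W_0}=y^*p_Q,\qquad\kappa'|_{W_0}=y^*\kappa_Q.
\end{equation}
We show in Lemma \ref{lem:Q} that $p_Q$ and $\kappa_Q$ each generate a
wedge summand of $K(Q)$.

\begin{rem}
The following picture motivates the next section. Forgetting $u$ is a
toric model for the family of curves
$\overline M_{0,5}\to\overline M_{0,4}$, with $Q$ in the role of the
general fiber and $Z_1,Z_2$ in the role of the components of a nodal
fiber. The class $\kappa'$ is nonzero on the general fiber but dies near
each component, and this lets it absorb a pole on the base. The class
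defined on all of $X(H)$ is $\kappa$, not $\kappa'$. We will use two
copies of $u$ to cancel the error term in \eqref{eq:error}.
\end{rem}

\section{Removing rays from a Bergman fan.}\label{sec:removing}

Let $G_0$ be a simple graph, and $\cT$ a nonempty set of triangles in
$G_0$. Call a flat of $G_0$ \emph{bad} if it contains exactly one edge of
some triangle in $\cT$, and \emph{good} otherwise. A good flat contains
all or none of the edges of each triangle in $\cT$. Let $V$ be the full
subfan of $X_0=X(G_0)$ on the good flats.

Let $F_1,\dots,F_s$ be a list of all the bad flats, with repetitions
allowed. For each $i$, choose a triangle $a_ib_ic_i$ in $\cT$ which meets
$F_i$ in the single edge $a_ib_i$. Form a graph $G$ from $G_0$ by adding,
for each $i$, two new vertices $u_{i1}$ and $u_{i2}$, each adjacent to
exactly $a_i$, $b_i$ and $c_i$.

\begin{thm}\label{thm:removing}
$\Sigma^sK(V)$ is a wedge summand of $K(M(G))$.
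\end{thm}

Write $X=X(G)$, and let $\pi:X\to X_0$ be the projection. The vertices
$a_i,b_i,c_i,u_{ij}$ span a copy of $H$, which gives a morphism
$f_{ij}:X\to X(H)$. Set
\[
\gamma_i=f_{i1}^*(\kappa)\,f_{i2}^*(p)-f_{i1}^*(p)\,f_{i2}^*(\kappa)
\ \in K_1(X).
\]
We regard $\gamma_i$ as a map of $\cK_{X_0}$-modules
$\Sigma\cK_{X_0}\to\pi_*\cK_X$. Let $D_i\subset X_0$ be the closure of the
ray $F_i$, and let $\cJ_i$ be the $\cK_{X_0}$-algebra $U\mapsto K(U-D_i)$.
The proof of the theorem depends on the following extension property.

\begin{prop}\label{prop:extension}
The map $\gamma_i$ extends to a map of $\cK_{X_0}$-modules
$g_i:\Sigma\cJ_i\to\pi_*\cK_X$.
\end{prop}

\begin{proof}
We drop the index $i$, and set $Y=\pi^{-1}D$. As $\cJ$ is the cofiber of
$\cK^D\to\cK_{X_0}$, we must show that $\gamma$ is null on $\Sigma\cK^D$.
Its restriction there factors through the composite
\begin{equation}\label{eq:composite}
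\Sigma\cK^D\xrightarrow{\ \pi^*\ }\Sigma\pi_*\cK^Y
\xrightarrow{\ \gamma\ }\pi_*\cK^Y,
\end{equation}
so it suffices to show that \eqref{eq:composite} is null.

Every chain in $Y$ contains a flat meeting the triangle $abc$ in the
single edge $ab$. Hence $Y\subseteq f_j^{-1}(Z_1\cup Z_2)$ for $j=1,2$.
The function $q=w_{ac}-w_{bc}$ does not involve the new vertices, so
$f_1^{-1}W$ and $f_2^{-1}W$ are the same open neighborhood $W'$ of $Y$,
and $f_1^*\{q\}=f_2^*\{q\}$ on it. Write $p_j=f_j^*p$ and
$\kappa'_j=f_j^*\kappa'$. When we substitute \eqref{eq:error} in the
definition of $\gamma$, the two terms $\{q\}p_1p_2$ cancel, leaving
\begin{equation}\label{eq:gamma}
\gamma|_{W'}=p_2\,\kappa'_1-p_1\,\kappa'_2.
\end{equation}
By excision, $K_*(X)$ acts on $\cK^Y$ through $K_*(W')$. So it is enough
to prove that \eqref{eq:composite} is null with $\kappa'_j$ in place of
$\gamma$.

Fix $j$, and set $Y_k=Y\cap f_j^{-1}Z_k$, so that $Y=Y_1\cup Y_2$. By
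\eqref{eq:MV} there is a cofiber sequence, compatible with the action of
$K_*(W')$:
\[
\pi_*\cK^{Y_1}\vee\pi_*\cK^{Y_2}\to\pi_*\cK^Y\to
\Sigma\pi_*\cK^{Y_1\cap Y_2}.
\]
The module $\cK^D$ has free stalks, by Lemma \ref{lem:basic}(b). By Lemma
\ref{lem:vanishing}, the map $\pi^*:\cK^D\to\pi_*\cK^Y$ lifts to
$\pi_*\cK^{Y_1}\vee\pi_*\cK^{Y_2}$. By excision again, $\kappa'_j$ acts on
$\cK^{Y_k}$ through its restriction to $f_j^{-1}W_k$. That restriction is
zero by Lemma \ref{lem:components}.
\end{proof}

We now describe the part of $X$ lying over $V$. Each $f_{ij}$ maps
$\pi^{-1}V$ into $W_0$. Thus $\pi$ and the maps $y\circ f_{ij}$ define a
morphism
\[
h:\pi^{-1}V\to V\times Q^{2s}.
\]

\begin{lem}\label{lem:product}
The morphism $h$ is a subdivision.
\end{lem}

\begin{proof}
By \eqref{eq:y}, $h$ is an isomorphism on lattices. So we need only check
that it is onto on supports. Let $w$ be a real vector, indexed by the
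edges of $G$, whose image lies in the support of $V\times Q^{2s}$. Then
$w$ is constant on each triangle in $\cT$, and \eqref{eq:y} shows that its
restriction to each copy of $H$ lies in the support of $W_0$. Hence each
set $F=\{e:w_e\ge t\}$ meets $G_0$, and each copy of $H$, in a flat.

We claim that $F$ is a flat of $G$. If a path in $F$ passes through a new
vertex $u$ along edges $vu$ and $uv'$, then $vv'\in F$. So two vertices
of $G_0$ joined by a path in $F$ are joined by one in $F\cap G_0$, and
any edge between them lies in $F$. Now let $uv$ be an edge at a new vertex
$u$, with ends joined by a path in $F$ that starts with $uv'$. Either
$v'=v$, or $v'v\in F$ by the previous sentence; in both cases $uv\in F$.
This proves the claim. Thus $w$ is in the relative interior of a cone of
$X$, and that cone lies over $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:removing}]
Order the list so that $F_1,\dots,F_t$ are the distinct bad flats; then
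$V=X_0-(D_1\cup\dots\cup D_t)$. Let $\cJ_V$ be the $\cK_{X_0}$-algebra
$U\mapsto K(U\cap V)$. The product map
\[
\cJ_1\wedge_{\cK}\dots\wedge_{\cK}\cJ_t\to\cJ_V
\]
is an equivalence. Indeed, those of $D_1,\dots,D_t$ which meet
$U_\sigma=\A^e\times T$ are distinct coordinate hyperplanes there, so
Lemma \ref{lem:basic}(a) applies.

Multiply the maps $g_1,\dots,g_t$ of Proposition \ref{prop:extension} and
the classes $\gamma_{t+1},\dots,\gamma_s$, using the product of
$\pi_*\cK_X$. This gives a map of modules
$g:\Sigma^s\cJ_V\to\pi_*\cK_X$. Over $V$ we have $\cJ_i=\cJ_V=\cK$, so
$g|_V$ is given by the class $\pm\gamma_1\cdots\gamma_s$. Since
$\cJ_V(X_0)=\cJ_V(V)=K(V)$, taking sections shows that the composite
\begin{equation}\label{eq:final}
\Sigma^sK(V)\xrightarrow{\ g\ }K(X)\to K(\pi^{-1}V)
\end{equation}
is $\pi^*$ followed by multiplication by $\pm\gamma_1\cdots\gamma_s$.

Let $\delta=\kappa_Q\times p_Q-p_Q\times\kappa_Q$, an element of
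$\pi_1(K(Q)\wedge K(Q))$. By \eqref{eq:generic} and \eqref{eq:gamma}, the
restriction of $\gamma_i$ to $\pi^{-1}V$ is the pullback of $\delta$ from
the $i$th pair of factors $Q$. So, up to sign, \eqref{eq:final} is the
composite
\[
\Sigma^sK(V)\xrightarrow{1\wedge\delta^{\wedge s}}
K(V)\wedge K(Q)^{\wedge2s}\simeq K(V\times Q^{2s})
\xrightarrow{\ h^*\ }K(\pi^{-1}V).
\]
The map $h^*$ has a left inverse, by Lemma \ref{lem:product} and Corollary
\ref{cor:subdivision}. Let $\alpha$ and $\beta$ be the maps of Lemma
\ref{lem:Q}. Since $\alpha(p_Q)$ lies in $\pi_0(\Sigma\bS)=0$, we have
$(\alpha\wedge\beta)(\delta)=1$. Hence $1\wedge\delta^{\wedge s}$ has a
left inverse. It follows that \eqref{eq:final} has one, and so does $g$.
\end{proof}

\section{The $K$-theory of graphic matroids.}\label{sec:graphic}

It remains to choose $G_0$ and $\cT$. Let $L$ be a finite lattice with at
least three elements, with bottom $\hat0$ and top $\hat1$.

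\begin{defn}\label{def:GL}
Take one vertex $o$ with label $\hat0$, and two vertices $x',x''$ with
label $x$ for each $x\ne\hat0$ in $L$. Let $G_0(L)$ be the complete graph
on these vertices. The \emph{color} of an edge is the join of the labels
of its ends. Let $\cT(L)$ be the set of triangles whose three edges have
the same color. For $z\in L$, let $E_z$ be the set of edges of color
$\le z$.
\end{defn}

\begin{lem}\label{lem:lattice}
The map $z\mapsto E_z$ is an isomorphism from $L$ to the poset of good
flats of $G_0(L)$. The ray generators given by the $E_z$,
$z\ne\hat0,\hat1$, form part of a basis of the lattice of the Bergman fan.
\end{lem}

\begin{proof}
The set $E_z$ is the complete graph on the vertices with label $\le z$,
so it is a flat. It is good because it is a union of color classes.

Conversely, let $F$ be a good flat, and $e$ an edge of color $x$. We claim
that $e\in F$ if and only if $x'x''\in F$. If $e$ is $vx'$ or $vx''$, with
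$v\ne x',x''$, this holds because $vx'x''$ is in $\cT(L)$. If $e=v_1v_2$
has neither $x'$ nor $x''$ as an end, the triangle $v_1v_2x'$ is in
$\cT(L)$, and this reduces us to the previous case. Thus $F$ is a union of
color classes; let $S\subseteq L-\{\hat0\}$ be its set of colors.

If $x,z\in S$ are distinct, then $F$ contains $ox'$ and $oz'$, and hence
$x'z'$; so $x\vee z\in S$. If $x\in S$ and $\hat0<z<x$, then $F$ contains
$ox'$ and $z'x'$, and hence $oz'$; so $z\in S$. Therefore $F=E_z$, where
$z$ is the join of $S$.

Finally, $ox'\in E_z$ if and only if $x\le z$. This shows that
$z\mapsto E_z$ is an isomorphism of posets. It also shows that the
indicator vectors of the $E_z$, $z\ne\hat0$, have a unitriangular maximal
minor, so they are part of a basis of $\Z^E$. One of them, that of
$E_{\hat1}$, is $(1,\dots,1)$.
\end{proof}

We write $\mathbb DA$ for the Spanier--Whitehead dual of a finite spectrum
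or finite pointed complex $A$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (c) implies (b). A wedge summand of a finite spectrum is finite,
so (b) implies (a) by Lemma \ref{lem:basic}(c).

Let $A$ be finite. There are an integer $k$ and a finite pointed
simplicial complex $\Gamma$ with
$\Sigma^k\mathbb DA\simeq\Sigma^\infty\Gamma$; thus
$\mathbb D\Gamma\simeq\Sigma^{-k}A$. Let $L$ be the lattice formed by the
faces of $\Gamma$, the empty face included, and a new top element. Apply
Section \ref{sec:removing} to $G_0(L)$ and $\cT(L)$. By Lemma
\ref{lem:lattice}, the simplicial complex of the fan $V$ is the
barycentric subdivision of $\Gamma$, and its $v=|L|-2$ ray generators are
part of a basis. By Lemma \ref{lem:coordinate},
$\Sigma^{v-1}\mathbb D\Gamma$ is a wedge summand of $K(V)$. By Theorem
\ref{thm:removing},
\[
\Sigma^{s+v-1}\mathbb D\Gamma\simeq\Sigma^{s+v-1-k}A
\]
is a wedge summand of $K(M(G))$. Bad flats exist (take one edge of a
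triangle in $\cT(L)$) and may be repeated, so $s$ can be any sufficiently
large integer. The vertices of $G$ are the union of a clique and an
independent set, so $G$ is chordal.
\end{proof}

\begin{cor}\label{cor:modules}
\begin{enumerate}
\item[(a)] Every finitely presented graded $\pi_*^s$-module embeds, after
a shift of degree, in $K_*(M(G))$ for some graph $G$.
\item[(b)] For every prime $\ell$, there is a graph $G$ such that
$K(M(G))$ is not a wedge of suspended Moore spectra, even after
localization at $\ell$.
\item[(c)] For every finitely generated abelian group $C$, there are $G$
and $n$ such that $C$ is a direct summand of $K_n(M(G))$, and of the
group $K_n(X(G)_k)$ of the toric variety $X(G)_k$ for every field $k$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Theorem \ref{thm:main} to a suitable $A$. For (a), realize a
presentation by a map between finite wedges of spheres, and let $A$ be its
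cofiber. The given module is the cokernel on homotopy groups, so it embeds
in $\pi_*A$. For (b), take $A=\Sigma^\infty\mathbb{CP}^\ell$. The operation
$P^1$ (or $Sq^2$, if $\ell=2$) is nonzero on its cohomology, and is zero on
that of any Moore spectrum. For (c), let $A$ be a Moore spectrum for $C$,
so that $\pi_0A=\pi_0(K(k)\wedge A)=C$. Then use the equivalence
$K(k)\wedge K'(X)\simeq K'(X_k)$ of \cite[Thm.\,2.6]{HW}, and the fact that
$X(G)_k$ is smooth.
\end{proof}

\begin{ex}
Let $f\in\pi_i^s$, with $i>0$, and let $A$ be its cofiber. We obtain a graph
$G$ and a class $x$, generating a direct summand $\Z$ of some $K_n(M(G))$,
whose annihilator in $\pi_*^s$ is exactly the ideal generated by $f$.
\end{ex}

\begin{ex}
By Example \ref{ex:nullity}, complicated summands require $|E|-r$ to be
large. For $U_{2,3}$ the spectrum has dimension $1$. By \cite[Ex.\,6.7]{HW},
$K_0=\Z^2$ and $K_1$ has rank $2$. A connective one-dimensional finite
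spectrum with free $\pi_0$ is a wedge of spheres, so the extension found
in {\it loc.\,cit.} splits:
\[
K_n(U_{2,3})\cong(\pi_n^s)^{\oplus2}\oplus(\pi_{n-1}^s)^{\oplus2}.
\]
\end{ex}

\appendix
\section{Stable splittings of tori}\label{app:split}

Smashing together copies of $\Sigma^\infty_+S^1\simeq\bS\vee\Sigma\bS$
gives a splitting
\begin{equation}\label{eq:torus}
\Sigma^\infty_+(S^1)^I\simeq\bigvee_{S\subseteq I}\Sigma^{|S|}\bS
\end{equation}
which is natural for inclusions of coordinate subtori. Our first
application follows the method of \cite{BBCG}.

\begin{lem}\label{lem:coordinate}
Let $V$ be the monoid scheme of a fan whose $v\ge1$ primitive ray
generators are part of a basis of the lattice, and let $\Gamma$ be its
simplicial complex, with any base point. Then
$\Sigma^{v-1}\mathbb D\Gamma$ is a wedge summand of $K(V)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(a) we may discard a torus factor, and assume that
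the set $I$ of ray generators is a basis. Then
$B(\sigma^\perp)=(S^1)^{I-\sigma}$, and \eqref{eq:torus} splits the sheaf
$\cK$. The summand $S=I$ takes the value $\Sigma^v\bS$ at the zero cone,
and is zero elsewhere. It is the fiber of the map from the constant
diagram $\Sigma^v\bS$ to the diagram which is $\Sigma^v\bS$ on the nonzero
cones and zero at the origin. The latter is right Kan extended from the
face poset of $\Gamma$. So the limit of our summand is the fiber of
$\Sigma^v\bS\to\Sigma^v\mathbb D(\Gamma_+)$, which is
$\Sigma^{v-1}\mathbb D\Gamma$.
\end{proof}

The second application concerns the classes defined in \eqref{eq:Q}.

\begin{lem}\label{lem:Q}
There are maps $\alpha:K(Q)\to\Sigma\bS$ and $\beta:K(Q)\to\bS$ with
$\alpha(\kappa_Q)=1$ and $\beta(p_Q)=1$.
\end{lem}

\begin{proof}
Let $T=(S^1)^3$ be the classifying space of $N^\vee=\Z\{y_1,y_2,y_3\}$,
and let $T_i\subset T$ be the subtorus $B(e_i^\perp)$, for $0\le i\le3$.
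The $K$-theory of $Q$ with support in the ray $e_i$ is
$\Sigma^{-1}\Sigma^\infty(T/T_i)$, with $T_i$ acting by translation.
Restriction to the zero cone therefore gives a cofiber sequence
\[
\Sigma^\infty_+T\xrightarrow{(c_i)}\bigvee_{i=0}^3\Sigma^\infty(T/T_i)
\to\Sigma K(Q),
\]
where the $c_i$ are the collapse maps. So any stable maps
$\lambda_i:\Sigma^\infty(T/T_i)\to\Sigma A$ with $\sum\lambda_ic_i=0$
extend to $\Sigma K(Q)$, and define a map $K(Q)\to A$. For $i=1,2,3$, the
map $c_i$ is the projection of \eqref{eq:torus} onto the summands with
$i\in S$. By Lemma \ref{lem:basic}(b), the class $\theta(\psi_i)$
generates $H_1(T,T_i)$.

To define $\alpha$, let $\lambda_3$ be the projection onto the summand
$S=\{1,3\}$, let $\lambda_1$ be minus the projection onto the same summand,
and let $\lambda_0=\lambda_2=0$. Then $\alpha$ kills
$\langle y_1-y_2,\psi_0\rangle$. The Hurewicz image of
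$\{y_1-y_2\}\theta(\psi_3)$ in
$H_2(T,T_3)=\bigwedge^2N^\vee/\bigwedge^2e_3^\perp$ is
$\pm(y_1-y_2)\wedge y_3$, and $\lambda_3$ reads off the coefficient of
$y_1\wedge y_3$. Hence $\alpha(\kappa_Q)=\pm1$.

To define $\beta$, let $\lambda_0$ be induced by a homomorphism
$T\to S^1$ with kernel $T_0$. The map $\lambda_0c_0$ vanishes on the summand
$S=\emptyset$, because $\pi_0(\Sigma\bS)=0$. The projection onto any other
summand factors through one of $c_1,c_2,c_3$. So we can choose
$\lambda_1,\lambda_2,\lambda_3$ to make $\sum\lambda_ic_i=0$. On $Q$ we have
$\psi_3-\psi_0=y_3$, so $p_Q=1-[\psi_0]$ is the image of $\theta(\psi_0)$.
Hence $\beta(p_Q)=\pm1$. Finally, change the signs of $\alpha$ and $\beta$
if necessary.
\end{proof}

\begin{thebibliography}{BBCG}

\bibitem[AK]{AK} F.~Ardila and C.~Klivans,
The Bergman complex of a matroid and phylogenetic trees,
{\it J. Combin. Theory Ser. B} 96 (2006), 38--49.

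\bibitem[Ba]{Baggio} S.~Baggio,
Equivariant $K$-theory of smooth toric varieties,
{\it Tohoku Math. J.} 59 (2007), 203--231; arXiv:math/0410378.

\bibitem[BBCG]{BBCG} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler,
The polyhedral product functor: a method of decomposition for moment-angle
complexes, arrangements and related spaces,
{\it Adv. Math.} 225 (2010), 1634--1668.

\bibitem[Bi1]{Binder1} K.~Binder,
The singular cohomology ring of a matroid, arXiv:2412.05732.

\bibitem[Bi2]{Binder2} K.~Binder,
The singular cohomology ring of a uniform matroid: combinatorics and
Lefschetz properties, arXiv:2606.07490.

\bibitem[Bj]{Bjorner} A.~Bj\"orner,
Shellable and Cohen--Macaulay partially ordered sets,
{\it Trans. Amer. Math. Soc.} 260 (1980), 159--183.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog,
{\it Cohen--Macaulay rings}, Cambridge Univ. Press, 1993.

\bibitem[ELY]{ELY} J.~N.~Eberhardt, O.~Lorscheid and M.~B.~Young,
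Algebraic $K$-theory and Grothendieck--Witt theory of monoid schemes,
{\it Math. Z.} 301 (2022); arXiv:2009.12636.

\bibitem[HW]{HW} C.~Haesemeyer and C.~Weibel,
$K$-theory of matroids and monoid schemes, arXiv:2609.19497.

\bibitem[Se]{Segal} G.~Segal,
Categories and cohomology theories, {\it Topology} 13 (1974), 293--312.

\bibitem[VV]{VV} G.~Vezzosi and A.~Vistoli,
Higher algebraic $K$-theory for actions of diagonalizable groups,
{\it Invent. Math.} 153 (2003), 1--44.

\end{thebibliography}
\end{document}
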